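\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}

\begin{document}

\title{A short proof of global regularity for bi-rotational Euler flows in $\bbR^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Jeong and Lim proved that swirl-free bi-rotational Euler flows in $\bbR^4$ are global, with at most exponential growth of the vorticity, provided that the data decay near the axes and at infinity. We give a short proof of this theorem, with explicit constants. The analysis of the reduced Biot--Savart kernel is replaced by the fact that a circle has length at most $2\pi\rho$ inside a disc of radius $\rho$. Neither moment estimates nor the kinetic energy are used. A separate argument based on the same fact shows that all the Yudovich-type solutions of their local theory are global.
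\end{abstract}

\section{Introduction}

The subject of this note is the initial value problem for an ideal incompressible fluid filling $\bbR^4$,
\begin{equation}\label{eq:Euler}
\partial_t u+u\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Choi--Jeong--Lim \cite{CJL} showed that invariance under $O(2)\times O(2)$ prevents blow-up for a large class of data. Our aim is to derive their theorem from one elementary geometric observation.

\subsection{The system for bi-rotational flows without swirl}

Write $x=(x',x'')\in\bbR^2\times\bbR^2$, $r=|x'|$, $s=|x''|$, $e^r=(x'/r,0)$ and $e^s=(0,x''/s)$. A function of $(r,s)$ alone will be called \textit{bi-radial}. A vector field is \textit{bi-rotational without swirl} if $u=u^re^r+u^se^s$ with $u^r,u^s$ bi-radial. Equivalently, $u(Rx)=Ru(x)$ for all $R\in O(2)\times O(2)$.

The scalar vorticity of such a field is $w=\partial_ru^s-\partial_su^r$, and incompressibility reads $\partial_ru^r+\partial_su^s=-u^r/r-u^s/s$. Taking the curl of \eqref{eq:Euler} in the variables $(r,s)$ therefore gives
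\begin{equation}\label{eq:w}
(\partial_t+u\cdot\nabla)w=\Big(\frac{u^r}{r}+\frac{u^s}{s}\Big)w\qquad\text{on }\{r,s>0\},
\end{equation}
in the sense of distributions if $u$ is not smooth. The function $rs$ obeys the same equation, so the quotient $\xi:=w/(rs)$ is transported. All the weighted vorticities that we need are collected in the single quantity
\begin{equation}\label{eq:W}
W:=(1+r)(1+s)|\xi|=|w|+\frac{|w|}{r}+\frac{|w|}{s}+\frac{|w|}{rs}.
\end{equation}

\subsection{Main results}

All norms are taken on $\bbR^4$, and $C$ denotes absolute constants. The initial velocity is obtained from $w_0$ by the Biot--Savart law \eqref{eq:BS}. Yudovich-type solutions are introduced in Definition \ref{def:sol}. They are not required to be symmetric, so uniqueness below also holds against non-symmetric competitors.

\begin{thm}\label{thm:main}
Let $w_0$ be bi-radial, with
$$N:=\nrm{w_0}_{L^\infty}+\Big\|(1+r+s)\frac{w_0}{rs}\Big\|_{L^\infty}+\Big\|(1+r^2+s^2)\frac{w_0}{rs}\Big\|_{L^1}<\infty .$$
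Then \eqref{eq:Euler} has a unique global Yudovich-type solution. It is bi-rotational without swirl, and for all $t\ge0$,
\begin{equation}\label{eq:main}
\nrm{W(t)}_{L^\infty}\le Ne^{Nt},\qquad \nrm{W(t)}_{L^{4,1}}\le 2Ne^{Nt}.
\end{equation}
In particular, each of $\nrm{w(t)}_{L^\infty}$, $\nrm{w(t)/r}_{L^{4,1}}$ and $\nrm{w(t)/s}_{L^{4,1}}$ is at most $2Ne^{Nt}$.
\end{thm}

This is the global regularity theorem \cite[Theorem 1.3]{CJL}, with the constant made explicit in terms of the same three norms. The local theorem \cite[Theorem 1.1]{CJL} assumes only $w_0\in L^\infty$ and $W_0\in L^{4,1}$. We do not use it. Instead, a variant of the argument recovers it with infinite lifespan.

\begin{thm}\label{thm:Lorentz}
Let $w_0\in L^\infty$ be bi-radial, with $A:=\nrm{W_0}_{L^{4,1}}<\infty$. Then \eqref{eq:Euler} has a unique global Yudovich-type solution. It is bi-rotational without swirl, and for all $t\ge0$,
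\begin{equation}\label{eq:Lorentz}
\nrm{W(t)}_{L^{4,1}}\le Ae^{CAt},\qquad \nrm{w(t)}_{L^\infty}\le\nrm{w_0}_{L^\infty}\exp(e^{CAt}).
\end{equation}
\end{thm}

\begin{rmk}[Sobolev data]\label{rmk:Sobolev}
It follows that every divergence-free $u_0\in H^k(\bbR^4)$, $k>4$, which is bi-rotational without swirl generates a global $H^k$ solution. No further decay is needed; see Appendix \ref{app}.
\end{rmk}

\subsection{Key ideas}

\textbf{Moving the weight.} As in \cite{CJL}, we follow the length $L(t)=1+\int_0^t\nrm{u}_{L^\infty}d\tau$. The transport of $\xi$ gives $\nrm{w}_{L^\infty}\lesssim L^2$, so it is enough to show $\nrm{u}_{L^\infty}\lesssim L$. The proofs in \cite{CJL,EL} rest on the inequality
\begin{equation}\label{eq:old}
\nrm{u}_{L^\infty}^2\le C\nrm{(r^2+s^2)\xi}_{L^1}\nrm{\xi}_{L^\infty},
\end{equation}
followed by an estimate for the growth of the second moment. We put the quadratic weight on the other factor:
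\begin{equation}\label{eq:new}
\nrm{u}_{L^\infty}^2\le \nrm{\xi}_{L^1}\nrm{rs\,\xi}_{L^\infty}.
\end{equation}
Now the first factor is conserved and the second is $\nrm{w}_{L^\infty}$ itself. Hence $L'\lesssim L$ at once.

\medskip
\noindent\textbf{Vorticity in a ball.} To prove \eqref{eq:new} we stay in $\bbR^4$ and use only the size $|x-y|^{-3}$ of the Biot--Savart kernel. The function $w$ is constant on products of two circles. Whatever their radii, such a torus has area at most $(2\pi\rho)^2$ inside a ball of radius $\rho$. The integral of $|w|$ over the ball is therefore at most $\rho^2\nrm{\xi}_{L^1}$. Using this for large balls and $\nrm{w}_{L^\infty}$ for small ones gives \eqref{eq:new}. Points near the axes need no separate treatment.

\subsection{Literature review}

\subsubsection{Axisymmetric flows}

In $\bbR^3$, global regularity without swirl goes back to Ukhovskii--Yudovich \cite{UY}. Danchin \cite{Dan} proved it in critical Lorentz spaces by means of a pointwise bound of Shirota--Yanagisawa \cite{SY}, and Theorem \ref{thm:Lorentz} is a bi-rotational counterpart of his result. The control of the vorticity by the length $L$ is found in Saint Raymond \cite{SR} and in \cite{CJLaxi}. In $\bbR^4$, Miller \cite{Mil} obtained global regularity from the conserved $L^{2,1}$ norm of the relative vorticity, a norm which also enters our Section \ref{sec:Lorentz}.

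\subsubsection{Bi-rotational flows}

Inequality \eqref{eq:old} is modelled on an axisymmetric estimate of Feng--\v{S}ver\'ak \cite{FS}. In \cite{CJL} it is proved by computing the kernel on the quadrant, scaling to the arc $r^2+s^2=1$, and treating three parts of the arc, each with its own decomposition of the quadrant. Egamberganov--Lim \cite{EL} simplified this step, still on the quadrant, by applying decay estimates for a family of elliptic integrals twice. They then used the kinetic energy to control the moments. This gives global regularity up to dimension six and the bound $\nrm{w(t)}_{L^\infty}\lesssim(1+t)^4$ in $\bbR^4$. We do not recover that sharper rate.

\subsubsection{Two-dimensional bounds for the velocity}

On the quadrant, \eqref{eq:new} has the form of the classical planar $L^1$--$L^\infty$ estimate, and bounds of this form are known for symmetric flows. Gallay--\v{S}ver\'ak \cite[Proposition 2.3]{GS} proved them in the axisymmetric case. In a study of blow-up in dimensions five and higher, Yang \cite[(4.3)]{Yang} bounds the reduced bi-rotational kernel by the planar one, and that computation would also lead to \eqref{eq:new} up to a constant. We avoid the reduced kernel by estimating a Riesz potential through the mass of balls. This device is due to Hedberg \cite{Hed} and Adams \cite{Ad}, and Giga--Miyakawa \cite{GM} used such Morrey-type bounds for vortex rings and filaments. The point of the present note is that this device, fed with the conserved norm $\nrm{\xi}_{L^1}$, is all that global regularity requires.

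\subsection{Outline of the paper}

Section \ref{sec:prelim} lists the classical facts that we use. Section \ref{sec:soft} contains the routine uniqueness and approximation arguments, written out so that nothing has to be quoted from \cite{CJL}. The global estimate occupies Sections \ref{sec:u} and \ref{sec:W}, which can be read first, and Theorem \ref{thm:main} follows in Section \ref{sec:proof}. Section \ref{sec:Lorentz} and the appendix concern only Theorem \ref{thm:Lorentz} and Remark \ref{rmk:Sobolev}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentz spaces}

For $1<p<\infty$ we set $\nrm{f}_{L^{p,1}}=\int_0^\infty|\{|f|>\lambda\}|^{1/p}d\lambda$. This is a norm, equal to $1/p$ times the one in \cite{CJL} and \cite[Section 1.4]{Gra}. It is unchanged by measure-preserving maps and satisfies Fatou's lemma. We also write
$$I[f](x):=\frac1{2\pi^2}\int_{\bbR^4}\frac{|f(y)|}{|x-y|^3}\,dy .$$
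Comparison with a ball of the same volume gives $I[\mathbf 1_E]\le C|E|^{1/4}$. From $|f|=\int_0^\infty\mathbf 1_{\{|f|>\lambda\}}d\lambda$ and the inequalities of Minkowski and H\"older, we get
\begin{equation}\label{eq:Lor}
\nrm{I[f]}_{L^\infty}\le C\nrm{f}_{L^{4,1}},\qquad \nrm{f}_{L^4}\le\nrm{f}_{L^{4,1}}\le\nrm{f}_{L^1}^{1/4}\nrm{f}_{L^\infty}^{3/4}.
\end{equation}

\subsection{The Biot--Savart law and Yudovich-type solutions}

The vorticity matrix $\omega^{ij}=\partial_ju^i-\partial_iu^j$ of a divergence-free field satisfies $\Delta u^i=\sum_j\partial_j\omega^{ij}$. If $u$ vanishes at infinity and $\omega\in L^{4,1}$, then
\begin{equation}\label{eq:BS}
u(x)=\frac1{2\pi^2}\int_{\bbR^4}\frac{\omega(y)(x-y)}{|x-y|^4}\,dy .
\end{equation}
For a bi-rotational field without swirl,
\begin{equation}\label{eq:omega}
\omega=w\,(e^s\otimes e^r-e^r\otimes e^s),\qquad\text{and hence}\qquad |u|\le I[w].
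\end{equation}
Conversely, let $w\in L^{4,1}$ be bi-radial. The two-form $w\,dr\wedge ds$ is closed and invariant under $O(2)\times O(2)$. Thus \eqref{eq:BS}--\eqref{eq:omega} define a divergence-free bi-rotational field without swirl, whose scalar vorticity is $w$.

By Calder\'on--Zygmund theory \cite{Gra}, the Leray projector $\bbP$ is bounded on $L^p$ for $1<p<\infty$, and every bounded divergence-free field satisfies
\begin{equation}\label{eq:CZ}
\nrm{\nabla u}_{L^p}\le Cp\nrm{\omega}_{L^p},\qquad 4\le p<\infty .
\end{equation}

\begin{defn}\label{def:sol}
A Yudovich-type solution on $[0,T]$ is a bounded divergence-free field $u$ such that $\omega\in L^\infty(0,T;L^4\cap L^\infty)$ and
\begin{equation}\label{eq:mild}
u(t)=u_0-\int_0^t\bbP(u\cdot\nabla u)\,d\tau,\qquad 0\le t\le T .
\end{equation}
It is global if this holds for every $T$.
\end{defn}

This includes the solutions considered in \cite{CJL}. Indeed, take any distributional solution of \eqref{eq:Euler} given by \eqref{eq:BS} with $\omega\in L^\infty(0,T;L^{4,1}\cap L^\infty)$. The difference of the two sides of \eqref{eq:mild} is curl-free and divergence-free, hence harmonic. It lies in $C_0+L^4$, so it is zero.

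\subsection{Smooth solutions}

We use the classical local theory with the Beale--Kato--Majda criterion \cite{BKM,KP}: \textit{a divergence-free $u_0\in H^k(\bbR^4)$, $k>3$, generates a unique maximal solution $u\in C([0,T^*);H^k)$, and $T^*<\infty$ forces $\int_0^{T^*}\nrm{\omega}_{L^\infty}dt=\infty$.}

If $w_0\in C_c^\infty((0,\infty)^2)$ as a function of $(r,s)$, then $u_0$ and its derivatives are $O(|x|^{-3})$, so $u_0$ lies in every $H^k$. We call the corresponding maximal solution a \textit{smooth solution}. By uniqueness it remains bi-rotational without swirl. Its flow $\Phi_t$ preserves Lebesgue measure and the set $\{rs=0\}$, and \eqref{eq:w} gives
\begin{equation}\label{eq:transport}
\xi(t,\Phi_t(y))=\xi_0(y).
\end{equation}

\section{Uniqueness and approximation}\label{sec:soft}

\subsection{Uniqueness}

The following is Yudovich's argument \cite{Yud}, carried out in $L^4$.

\begin{lem}\label{lem:uniq}
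Two Yudovich-type solutions $u,v$ on $[0,T]$ with the same initial data coincide.
\end{lem}

\begin{proof}
By \eqref{eq:CZ} and \eqref{eq:mild}, $\delta=u-v$ is Lipschitz in time with values in $L^4$. The field $v\cdot\nabla\delta-\delta\cdot\nabla v$ is divergence-free, so $\mathrm{Id}-\bbP$ annihilates it. Hence
$$\partial_t\delta+v\cdot\nabla\delta=(\mathrm{Id}-\bbP)(\delta\cdot\nabla v)-\bbP(\delta\cdot\nabla u).$$
Multiply by $|\delta|^2\delta$ and integrate. The transport term drops out because $|\delta|^4\in W^{1,1}$. For $Y=\nrm{\delta}_{L^4}$ and $p>4$, H\"older's inequality and \eqref{eq:CZ} give
$$Y'\le C\big(\nrm{\nabla u}_{L^p}+\nrm{\nabla v}_{L^p}\big)\nrm{\delta}_{L^\infty}^{4/p}\,Y^{1-4/p}\le Mp\,Y^{1-4/p},$$
with $M$ independent of $p$ and of $t\in[0,T]$. Thus $Y(t)\le(4Mt)^{p/4}$. Letting $p\to\infty$ shows that $Y=0$ for $t<1/(4M)$, and finitely many repetitions cover $[0,T]$.
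\end{proof}

\subsection{Approximation by smooth solutions}

Let $w_0\in L^\infty$ be bi-radial, with $W_0\in L^{4,1}$. Restrict $w_0$ to the square $[1/n,n]^2$ and mollify it in $(r,s)$. If the mollification scale is small enough, the resulting $w_0^n\in C_c^\infty((0,\infty)^2)$ satisfy
\begin{equation}\label{eq:approx}
\begin{gathered}
\nrm{(1+r)(1+s)(\xi_0^n-\xi_0)}_{L^{4,1}}\to0,\qquad \nrm{w_0^n}_{L^\infty}\le\nrm{w_0}_{L^\infty},\\
\nrm{\xi_0^n}_{L^1}\le\nrm{\xi_0}_{L^1},\qquad \nrm{W_0^n}_{L^\infty}\le(1+\tfrac1n)\nrm{W_0}_{L^\infty},
\end{gathered}
\end{equation}
where the last two right-hand sides may be infinite. Here we used that $\nrm{\xi}_{L^1}=4\pi^2\iint|w|\,dr\,ds$, and that the weights are positive and continuous near each square. Let $u^n$ be the smooth solution with data $w_0^n$.

\begin{lem}\label{lem:limit}
Suppose that $\nrm{w^n(t)}_{L^\infty}+\nrm{W^n(t)}_{L^{4,1}}\le F(t)$ throughout the lifespan of each $u^n$, where $F\in C([0,\infty))$ does not depend on $n$. Then there is a global Yudovich-type solution with data $w_0$, which is bi-rotational without swirl. Each of $\nrm{w(t)}_{L^\infty}$, $\nrm{W(t)}_{L^\infty}$ and $\nrm{W(t)}_{L^{4,1}}$ is at most the upper limit of the same quantity for $u^n$.
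\end{lem}

\begin{proof}
The $u^n$ are global by the Beale--Kato--Majda criterion. By \eqref{eq:Lor} and \eqref{eq:omega}, they are uniformly bounded on each $[0,T]\times\bbR^4$, and $u_0^n\to u_0$ uniformly. By \eqref{eq:CZ} and \eqref{eq:mild}, $\nabla u^n$ and $\partial_tu^n$ are bounded in $L^\infty(0,T;L^4\cap L^6)$. Morrey's embedding in the five variables $(t,x)$ and the Arzel\`a--Ascoli theorem give a subsequence converging locally uniformly on $[0,\infty)\times\bbR^4$. Its limit $u$ has the same symmetry.

For every $t$, we then have $\nabla u^n\rightharpoonup\nabla u$ and $u^n\cdot\nabla u^n\rightharpoonup u\cdot\nabla u$ weakly in $L^4$, so \eqref{eq:mild} passes to the limit. Moreover, $w^n$ and $(1+r)(1+s)\xi^n$ converge weakly in $L^4(K)$ for each compact $K\subset\{rs>0\}$. The closed balls of $L^\infty(K)$ and $L^{4,1}(K)$ are convex and closed in $L^4(K)$, hence weakly closed. Exhausting $\{rs>0\}$ by such sets $K$ gives the stated bounds.
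\end{proof}

\section{Global regularity of $w$}\label{sec:global}

\subsection{Estimate of $u$}\label{sec:u}

Since $|u|\le I[w]$, the next lemma contains \eqref{eq:new}.

\begin{lem}\label{lem:key}
Every bi-radial function $f$ satisfies
$$\nrm{I[f]}_{L^\infty}\le\nrm{f}_{L^\infty}^{1/2}\,\Big\|\frac{f}{rs}\Big\|_{L^1}^{1/2}.$$
\end{lem}

\begin{proof}
In the plane, the part of a circle inside a disc of radius $\rho$ has length at most $2\pi\rho$. This is clear if the circle has radius at most $\rho$. Otherwise that part contains no antipodal points, so it is a minor arc with chord at most $2\rho$, and its length is at most $\pi\rho$.

Fix $x\in\bbR^4$ and let $\mu(\rho)=\int_{B(x,\rho)}|f|\,dy$. The ball lies in a product of two discs of radius $\rho$, and polar coordinates in the two planes give $dy=(r\,d\theta)(s\,d\phi)\,dr\,ds$. Integrating in the angles first,
$$\mu(\rho)\le(2\pi\rho)^2\int_0^\infty\!\!\int_0^\infty|f|\,dr\,ds=b\rho^2,\qquad b:=\Big\|\frac f{rs}\Big\|_{L^1}.$$
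Also $\mu(\rho)\le a\rho^4$, where $a:=\frac{\pi^2}{2}\nrm{f}_{L^\infty}$. Since $|x-y|^{-3}=3\int_{|x-y|}^\infty\rho^{-4}d\rho$, Fubini's theorem yields
$$I[f](x)=\frac3{2\pi^2}\int_0^\infty\frac{\mu(\rho)}{\rho^4}\,d\rho\le\frac3{2\pi^2}\int_0^\infty\min\Big\{a,\frac b{\rho^2}\Big\}\,d\rho=\frac{3\sqrt{ab}}{\pi^2}=\frac{3}{\pi\sqrt2}\,\nrm{f}_{L^\infty}^{1/2}\,b^{1/2},$$
and $3<\pi\sqrt2$.
\end{proof}

\subsection{Estimate of $W$}\label{sec:W}

\begin{prop}\label{prop:apriori}
Let $u$ be a smooth solution and $\kappa=\nrm{\xi_0}_{L^1}^{1/2}\nrm{W_0}_{L^\infty}^{1/2}$. Throughout its lifespan,
$$\nrm{W(t)}_{X}\le e^{2\kappa t}\nrm{W_0}_{X}\qquad\text{for }X=L^\infty\text{ and }X=L^{4,1}.$$
\end{prop}

\begin{proof}
Let $L(t)=1+\int_0^t\nrm{u}_{L^\infty}d\tau$. By time $t$ a particle has moved a distance at most $L(t)-1$. Along its path, each of $1+r$ and $1+s$ has therefore grown by a factor of at most $L(t)$. By \eqref{eq:W} and \eqref{eq:transport},
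\begin{equation}\label{eq:WL}
W(t,\Phi_t(y))\le L(t)^2\,W_0(y).
\end{equation}
In particular $\nrm{w(t)}_{L^\infty}\le L^2\nrm{W_0}_{L^\infty}$, while $\nrm{\xi(t)}_{L^1}=\nrm{\xi_0}_{L^1}$. Lemma \ref{lem:key} now gives
$$L'=\nrm{u}_{L^\infty}\le\nrm{w}_{L^\infty}^{1/2}\nrm{\xi}_{L^1}^{1/2}\le\kappa L .$$
So $L\le e^{\kappa t}$. The claim follows from \eqref{eq:WL}, because $\Phi_t$ preserves measure.
\end{proof}

\subsection{Proof of global regularity}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $W_0=|w_0|+(1+r+s)|\xi_0|$, we have
$$2\nrm{\xi_0}_{L^1}^{1/2}\nrm{W_0}_{L^\infty}^{1/2}\le\nrm{\xi_0}_{L^1}+\nrm{W_0}_{L^\infty}\le N.$$
Since $(1+r)(1+s)\le2(1+r^2+s^2)$, we also have $\nrm{W_0}_{L^1}\le2N$, and so $\nrm{W_0}_{L^{4,1}}\le2N$ by \eqref{eq:Lor}. By \eqref{eq:approx} and Proposition \ref{prop:apriori}, the smooth solutions $u^n$ satisfy \eqref{eq:main} with $N$ replaced by numbers $N_n\to N$. Lemma \ref{lem:limit} provides a global solution satisfying \eqref{eq:main}, and it is unique by Lemma \ref{lem:uniq}.
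\end{proof}

\section{Removing the additional decay assumptions}\label{sec:Lorentz}

\subsection{Estimate of $u^r/r$ and $u^s/s$}

When $W_0$ is unbounded, \eqref{eq:WL} no longer controls $\nrm{w}_{L^\infty}$, and we need a bound on the stretching rate. It comes from the reflection argument of \cite{SY,Dan}, which was adapted to this geometry in \cite[Lemma 3.1]{CJL}.

\begin{lem}\label{lem:stretch}
Smooth solutions satisfy $|u^r|/r\le4I[w/r]$ and $|u^s|/s\le4I[w/s]$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first bound at $x=(x_1,0,x'')$ with $x_1>0$. There \eqref{eq:BS} and \eqref{eq:omega} give
$$u^r(x)=\frac1{2\pi^2}\int_{\bbR^4}\frac{h(y)}{|x-y|^4}\,dy,\qquad h(y)=-y_1\,\xi(y)\;y''\cdot(x''-y'').$$
The function $h$ is odd in $y_1$, and $|h(y)|\le|w(y)||x-y|$. For $y_1>0$, let $d$ and $d_*$ be the distances from $x$ to $y$ and to $(-y_1,y_2,y'')$. Then $d_*^2-d^2=4x_1y_1$ and $d_*\ge|y'|$, so
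$$0\le\frac1{d^4}-\frac1{d_*^4}\le\frac{8x_1y_1}{d^4d_*^2}\le\frac{8x_1}{d^4|y'|}.$$
Folding the integral onto $\{y_1>0\}$ gives $|u^r(x)|\le4x_1I[w/r](x)$.
\end{proof}

\subsection{Global regularity in the Lorentz class}

\begin{proof}[Proof of Theorem \ref{thm:Lorentz}]
By \eqref{eq:approx} and Lemmas \ref{lem:uniq} and \ref{lem:limit}, it suffices to prove \eqref{eq:Lorentz} for smooth solutions. Let $L$ be as before. A particle which starts at radii $(r_0,s_0)$ satisfies $rs\le(r_0+L)(s_0+L)\le L(1+r_0)(1+s_0)+L^2$ at time $t$. Hence
$$|w(t)|\le L\,W_0\circ\Phi_t^{-1}+\min\{rs,L^2\}\,|\xi(t)| .$$
We apply \eqref{eq:Lor} to the first term. For the second, Lemma \ref{lem:key} gives $I[\min\{rs,L^2\}\mathbf 1_E]\le L|E|^{1/2}$ for each level set $E=\{|\xi(t)|>\lambda\}$, and $|E|$ does not depend on $t$. Integrating in $\lambda$, we obtain
$$L'=\nrm{u}_{L^\infty}\le\big(CA+\nrm{\xi_0}_{L^{2,1}}\big)L .$$
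The function $(1+r)^{-1}(1+s)^{-1}$ belongs to $L^4(\bbR^4)$. H\"older's inequality in Lorentz spaces \cite{ON}, in the form $\nrm{fg}_{L^{2,1}}\le C\nrm{f}_{L^{4,1}}\nrm{g}_{L^4}$, then gives $\nrm{\xi_0}_{L^{2,1}}\le CA$. Thus $L\le e^{CAt}$, and \eqref{eq:WL} proves the first bound in \eqref{eq:Lorentz}.

By Lemma \ref{lem:stretch} and \eqref{eq:Lor}, it follows that $|u^r/r+u^s/s|\le CAe^{CAt}$. Integrating \eqref{eq:w} along particle paths proves the second bound.
\end{proof}

\appendix

\section{Sobolev data}\label{app}

We verify Remark \ref{rmk:Sobolev}. By \eqref{eq:omega}, $\omega_0^{13}=-x_1x_3\xi_0$, which is odd in $x_1$ and in $x_3$. Integration in the angles shows that the $L^q$ norms of $w_0$, $w_0/r$, $w_0/s$ and $\xi_0$ are constant multiples of those of $\omega_0^{13}$, $\omega_0^{13}/x_1$, $\omega_0^{13}/x_3$ and $\omega_0^{13}/(x_1x_3)$. The one-dimensional Hardy inequality in $x_1$ and in $x_3$ therefore gives
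$$\nrm{W_0}_{L^q}\le C_q\sum_{j=0}^2\nrm{\nabla^j\omega_0}_{L^q},\qquad 1<q<\infty .$$
If $u_0\in H^k$ with $k>4$, then $w_0\in L^\infty$, and the right-hand side is finite for $q=2$ and for some $q>4$. Chebyshev's inequality then gives $W_0\in L^{4,1}$. The local $H^k$ solution is of Yudovich type, so it agrees with the solution of Theorem \ref{thm:Lorentz}. By \eqref{eq:Lorentz} and the Beale--Kato--Majda criterion, it is global.

\end{document}
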